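\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand\frg{\mathfrak{g}}
\newcommand\rk{\operatorname{rk}}
\newcommand\ch{\operatorname{ch}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\Pic{\operatorname{Pic}}
\newcommand\irr{\mathrm{irr}}
\newcommand\mgn{\overline{\mathcal{M}}_{g,n}}
\newcommand\Mbar{\overline{\mathcal{M}}}
\newcommand\VV{\mathbb{V}}
\newcommand\WW{\mathbb{W}}
\newcommand\EE{\mathbb{E}}
\newcommand\LL{\mathbb{L}}
\newcommand\BB{\mathbb{B}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\HH{\mathcal{H}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

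\begin{document}
\title{Rank-level relations among conformal block bundles in all genera}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mukhopadhyay obtained relations among conformal block divisors in genus zero from conformal embeddings and weights that satisfy certain numerical hypotheses. Working with the commutants of the two factors, we prove such a relation for every conformal embedding, in every genus and for all weights. It is the degree one part of a filtration by conformal blocks on boundary strata, which gives relations among all Chern characters. In particular we obtain the relations attached to the strange dualities of types A and C in positive genus.
\end{abstract}
\maketitle

\section{Introduction}
A simple Lie algebra $\frg$, a level $\ell$ and an $n$-tuple $\vec\lambda$ in the set $P_\ell(\frg)$ of level $\ell$ weights determine a conformal block bundle $\VV_{\vec\lambda}(\frg,\ell)$ on the moduli stack $\mgn$. A conformal embedding $\frg_1\oplus\frg_2\to\frg$ pairs the bundles of $\frg_1$ and $\frg_2$, with values in a level one bundle of $\frg$. On smooth curves this pairing is the source of the rank-level dualities of \cite{NT,A,M1} and of the strange dualities of \cite{Bel1,MO,BP}. It usually degenerates on nodal curves.

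S. Mukhopadhyay \cite[Theorem 1.2]{M} turned this degeneration into a relation in $\Pic(\Mbar_{0,n})$ among the three conformal block divisors, the psi classes and an effective boundary divisor. His theorem assumes that the level one bundle has rank one, that the branching rule is a bijection, and that certain ranks agree along each boundary divisor. In positive genus he later treated the embedding of $G_2\times F_4$ in $E_8$ \cite[Theorem 1.5]{M3}, where the level one bundle again has rank one. He asked for the boundary behavior of the other strange dualities and for the resulting relations \cite[Remark 8.3]{M}. Over the locus of smooth curves, a slope identity in type A was obtained from strange duality in \cite{MOP}.

In this paper we remove the numerical hypotheses, the rank one condition and the restriction on the genus (cf. Theorem \ref{main}), and we answer this question (cf. Corollary \ref{lie}). We then lift the relation from divisors to the bundles themselves (cf. Theorem \ref{higher}).

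\subsection{Precise results}
Throughout, $\frg_1\oplus\frg_2\to\frg$ is an arbitrary conformal embedding with $\frg$ simple, $\frg_1,\frg_2$ semisimple and Dynkin multi-index $(\ell_1,\ell_2)$. We take $n\geq1$ and $2g-2+n>0$. We write $\LL_j$ for the $j$-th cotangent line and $\psi_j=c_1(\LL_j)$. A superscript on a bundle records the genus when this is needed.

\subsubsection{Commutants}
The level one vacuum module $U=\HH_0(\frg)$ is a vertex operator algebra. Let $U_1\subset U$ be the commutant of $\HH_0(\frg_2)$, and let $U_2$ be the commutant of $\HH_0(\frg_1)$. Then $U_i$ is a finite extension of $\HH_0(\frg_i)$. It has a finite set $P(U_i)$ of simple modules, and conformal block bundles $\VV_{\vec\lambda}(U_i)$.

We call the embedding \emph{full} if $U_i=\HH_0(\frg_i)$ for $i=1,2$. In that case $P(U_i)=P_{\ell_i}(\frg_i)$ and the bundles are the usual ones. The embeddings
$$\mathfrak{sl}(r)\oplus\mathfrak{sl}(s)\to\mathfrak{sl}(rs),\qquad \mathfrak{sp}(2r)\oplus\mathfrak{sp}(2s)\to\mathfrak{so}(4rs)$$
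are full, and so are those of \cite{M1} and \cite{M3}.

Put $Y=P(U_2)\times P_1(\frg)$. For $\lambda\in P(U_1)$ and $y=(\mu,\Lambda)\in Y$, write $\lambda\prec y$ if $\lambda\otimes\mu$ occurs in $\HH_\Lambda(\frg)$. In that case the difference of conformal weights
$$n_{\lambda,y}=\Delta_\lambda+\Delta_\mu-\Delta_\Lambda$$
is a non-negative integer. We set
$$n_\lambda=\min_{y\succ\lambda}n_{\lambda,y},\qquad Y^0=\{y\mid \lambda\prec y\text{ for some }\lambda\},\qquad \Gamma=\{y\mid 0\prec y\}.$$
By Proposition \ref{branching}, the two factors can always be ordered so that $\Gamma$ is a cyclic group of simple currents. We fix such an order.

\subsubsection{The two bundles}
For $\vec\lambda\in P(U_1)^n$ and $\vec y=(\vec\mu,\vec\Lambda)\in Y^n$, put
$$\VV_{\vec\lambda}=\VV_{\vec\lambda}(U_1),\qquad \EE_{\vec y}=\VV_{\vec\mu}(U_2)^*\otimes\VV_{\vec\Lambda}(\frg,1).$$
If all $y_j$ lie in $Y^0$, the group $H_1(C,\Gamma)$ acts on the fiber of $\EE_{\vec y}$ at a smooth curve $C$ (see Section \ref{loops}). Let $\WW_{\vec y}\subset\EE_{\vec y}$ be the subsheaf of sections whose values at smooth curves are invariant. Thus $\WW_{\vec y}=\EE_{\vec y}$ in genus zero. The same holds in every genus if $\frg$ is of type $G_2$, $F_4$ or $E_8$, since then $\Gamma$ is trivial.

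We also allow mixed subscripts.
\begin{itemize}
\item An entry $y\in Y^0$ in the $j$-th place of $\VV$ stands for $\bigoplus_{\lambda\prec y}\VV_{\dots,\lambda,\dots}\otimes\LL_j^{-n_{\lambda,y}}$.
\item An entry $\lambda\in P(U_1)$ in the $j$-th place of $\WW$ stands for $\bigoplus_{y\succ\lambda}\WW_{\dots,y,\dots}\otimes\LL_j^{n_{\lambda,y}}$, and likewise for $\EE$.
\end{itemize}

\subsubsection{The main result}
The boundary divisors of $\mgn$ are $\delta_{\irr}$ and the $\delta_{h,A}$. Here $h$ and $A\subset\{1,\dots,n-1\}$ are the genus and the markings of the side which does not contain the $n$-th point. We put $A'=\{1,\dots,n-1\}\setminus A$.

\begin{theorem}\label{main}
Let $\vec y\in(Y^0)^{n-1}$ and $\lambda\in P(U_1)$ be arbitrary. Then $\VV_{\vec y,\lambda}$ and $\WW_{\vec y,\lambda}$ are vector bundles of the same rank, and in $\Pic(\mgn)$ we have
$$c_1(\VV_{\vec y,\lambda})=c_1(\WW_{\vec y,\lambda})-b_{\irr}\,\delta_{\irr}-\sum_{h,A}b_{h,A}\,\delta_{h,A},$$
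where
$$b_{\irr}=\sum_{\nu\in P(U_1)}n_\nu\,\rk\VV^{g-1}_{\nu,\nu^*,\vec y,\lambda},\qquad
b_{h,A}=\sum_{\nu\prec z}n_{\nu,z}\,\rk\WW^{h}_{\vec y_A,z^*}\cdot\rk\VV^{g-h}_{\nu,\vec y_{A'},\lambda}.$$
These non-negative integers are the orders of vanishing of the determinant of the rank-level duality map $\VV_{\vec y,\lambda}\to\WW_{\vec y,\lambda}$.
\end{theorem}

All the ranks are given in closed form by \eqref{verlinde} and \eqref{rankW}. The psi classes of \cite{M} are contained in the mixed subscripts.

For a full embedding, let $\mathcal B$ be the set of triples $x=(\lambda,\mu,\Lambda)$ with $\lambda\prec(\mu,\Lambda)$, and write $n_x=n_{\lambda,(\mu,\Lambda)}$. When $\frg$ is simply laced, we will see that every $\lambda$ lies in the same number $k_1$ of triples, and every $\mu$ in the same number $k_2$. We put
$$Z_g(\vec x)=k_1^g\,\rk\VV^g_{\vec\lambda}(\frg_1,\ell_1)\ \text{ if }\VV^g_{\vec\Lambda}(\frg,1)\neq0,\qquad Z_g(\vec x)=0\ \text{ otherwise}.$$
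In genus zero we read $k_i^g$ as $1$ for any $\frg$. Let $\overline\Delta$ be the mean of $\Delta_\Lambda$ over $P_1(\frg)$.

\begin{corollary}\label{lie}
Let the embedding be full, and let $\vec x\in\mathcal B^n$ satisfy $\VV_{\vec\Lambda}(\frg,1)\neq0$. Suppose that $\frg$ is simply laced, or that $g=0$ and the $\Lambda_j$ are simple currents. Then $Z_g(\vec x)=k_2^g\rk\VV_{\vec\mu}(\frg_2,\ell_2)$, and in $\Pic(\mgn)_{\mathbb Q}$
\begin{multline*}
k_1^g\,c_1(\VV_{\vec\lambda}(\frg_1,\ell_1))+k_2^g\,c_1(\VV_{\vec\mu}(\frg_2,\ell_2))\\
=Z_g(\vec x)\bigg\{\frac{c_1(\VV_{\vec\Lambda}(\frg,1))}{\rk\VV_{\vec\Lambda}(\frg,1)}+\sum_{j=1}^nn_{x_j}\psi_j\bigg\}-\beta_{\irr}\delta_{\irr}-\sum_{h,A}\beta_{h,A}\delta_{h,A},
\end{multline*}
where
\begin{align*}
\beta_{h,A}&=\sum_{x\in\mathcal B}n_x\,Z_h(\vec x_A,x^*)\,Z_{g-h}(x,\vec x_{A^c}),\\
\beta_{\irr}&=\sum_{x=(\lambda,\mu,\Lambda)\in\mathcal B}(n_x+\Delta_\Lambda-\overline\Delta)\,Z_{g-1}(\vec x,x,x^*).
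\end{align*}
\end{corollary}

In genus zero this is the relation of \cite[Theorem 1.2]{M}, with no numerical hypothesis left to check. For $G_2\times F_4$ it is \cite[Theorem 1.5]{M3}. In Section \ref{examples} we show that $\beta_{\irr}\geq0$ in types A and C.

\begin{remark}\label{sharp}
Neither the commutants nor the invariants can simply be omitted from Theorem \ref{main}. Suppose the embedding is not full, say $\HH_\lambda(\frg_1)\otimes\HH_0(\frg_2)\subset U$ with $\lambda\neq0$. Placing this component at one point and the vacuum at the others gives genus zero bundles of rank $0$ for $\frg_1$ and rank $1$ for $\frg_2$. For a full embedding, Example \ref{negative} shows that $\beta_{\irr}$ can be negative. So in positive genus the relation among the three whole bundles need not have an effective boundary term. When $\frg$ is of type B or C, $\Gamma$ is nontrivial and $g>0$, we leave the relation in terms of $\WW$.
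\end{remark}

\subsubsection{Higher Chern classes}
Let $G$ be a stable graph, with gluing map $\xi_G:\Mbar_G=\prod_v\Mbar_v\to\mgn$. The \emph{tail} of a separating edge is the side which does not contain the $n$-th leg. We call $G$ a \emph{star} if every tail is a single vertex without loops. The other vertices form the \emph{core}.

Label the legs of a star by $\vec y,\lambda$. A \emph{labelling} $d$ of its edges consists of the following.
\begin{itemize}
\item For each non-separating edge $e$, dual modules $\nu,\nu^*\in P(U_1)$ on its two halves. We put $n_e=n_\nu$.
\item For each separating edge $e$, a pair $\nu\prec z$, with $\nu$ on the core half and $z^*$ on the tail half. We put $n_e=n_{\nu,z}$.
\end{itemize}
Let $\LL_e,\LL_e'$ be the cotangent lines at the two halves of $e$, with $\LL'_e$ on the tail if $e$ separates. Let $\psi_e,\psi_e'$ be their classes and $N_e=(\LL_e\otimes\LL_e')^{-1}$. With the labels at $v$ as subscripts, define bundles on $\Mbar_G$ by
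\begin{align*}
\BB_{G,d}&=\bigotimes_{v\text{ core}}\VV_v\otimes\bigotimes_{v\text{ tail}}\WW_v\otimes\bigotimes_{e\text{ separating}}(\LL_e')^{n_e},\\
\mathbb P_G&=\bigoplus_d\BB_{G,d}\otimes\bigotimes_e\big(N_e\oplus N_e^2\oplus\dots\oplus N_e^{n_e}\big).
\end{align*}
For the graph without edges, $\mathbb P_G=\VV_{\vec y,\lambda}$.

\begin{theorem}\label{higher}
In the setting of Theorem \ref{main}, the bundle $\WW_{\vec y,\lambda}$ has a finite filtration which starts with $\VV_{\vec y,\lambda}$ and has associated graded sheaf
$$\bigoplus_{\text{stars }G}(\xi_{G*}\mathbb P_G)^{\Aut G},$$
for suitable actions of $\Aut G$ on $\mathbb P_G$. In the rational Chow ring of $\mgn$,
$$\ch\WW_{\vec y,\lambda}=\sum_{\text{stars }G}\frac1{|\Aut G|}\sum_d\xi_{G*}\bigg(\ch\BB_{G,d}\cdot\prod_e\frac{1-\exp(-n_e(\psi_e+\psi_e'))}{\psi_e+\psi_e'}\bigg).$$
\end{theorem}

The degree one part of this identity is Theorem \ref{main}. The sum has the shape of the formulas of \cite{MOPPZ,DGT3} for the Chern character of a single conformal block bundle in rational cohomology. We do not use those formulas in the proof, and the filtration gives an identity in the integral $K$-theory of the stack.

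\subsection{Idea of proof}
We treat the $n$-th point as a root. At the root we fix the $U_1$-module and sum over its partners, and at the other points we do the opposite. This pattern is inherited by the pieces of a nodal curve. The sewing formula of Boysal and Pauly \cite{BP} then factors the duality map at a node into an isomorphism, a diagonal matrix of powers of the smoothing parameter, and a split injection. This determines its elementary divisors even when the branching rule is far from a bijection. Ordering the nodes towards the root gives the filtration.

The preparation on smooth curves follows known lines. Tensor categories were applied to rank-level duality and to commutants in \cite{OS,Lin,CKM2}. The group $\Gamma$ is the field identification group of a coset model \cite{KW,SY}; its role on curves is discussed in the physics literature \cite{Ho}. The operators by which it acts are Verlinde's loop operators \cite{V}. The use of flatness is due to Belkale \cite{Bel2}. That duality can fail for a single choice of weights, even with a level one bundle of rank one, was found in \cite{MW}.

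\section{Conformal blocks of vertex operator algebras}\label{facts}
In this section we state the results that we use. Let $V$ be a strongly rational vertex operator algebra, that is, simple, self-dual, of CFT type, rational and $C_2$-cofinite. Assume $\Delta_\lambda>0$ for every simple module $\lambda$ other than the vacuum $0$. The coinvariants of simple modules form vector bundles $\VV_{\vec\lambda}(V)$ on $\mgn$ with a projectively flat logarithmic connection \cite{DGT1,DGT2}. For affine algebras they are the bundles of covacua of \cite{TUY}.

\subsection{Ranks and first Chern classes}
The $V$-modules form a modular tensor category, and $\VV^0_{\lambda_1,\lambda_2,\lambda_3}(V)=\Hom(\lambda_3^*,\lambda_1\boxtimes\lambda_2)$ is dual to the space of intertwining operators. The torus one-point functions of the simple modules are linearly independent. They transform under $\tau\mapsto-1/\tau$ by a symmetric unitary matrix $S$ with $S_{0\nu}>0$ and $S_{\lambda^*\nu}=\overline{S_{\lambda\nu}}$, which diagonalizes the fusion rules \cite{Z,Hu1,Hu2,DJX}. With factorization this gives
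\begin{equation}\label{verlinde}
\rk\VV^g_{\vec\lambda}(V)=\sum_\nu S_{0\nu}^{2-2g-n}\prod_{j=1}^nS_{\lambda_j\nu}.
\end{equation}
A \emph{simple current} is an invertible simple module $J$. It satisfies
\begin{equation}\label{charge}
S_{J\lambda,\nu}=Q_J(\nu)S_{\lambda\nu},\qquad Q_J(\nu)=\exp 2\pi i(\Delta_J+\Delta_\nu-\Delta_{J\nu}),
\end{equation}
and $Q_J(\nu)$ is multiplicative in $J$.

Let $c$ be the central charge and $\lambda_H$ the Hodge class. By \cite[Corollary 2]{DGT3} (see \cite{F,MOP,M} for the affine case),
\begin{multline}\label{c1}
c_1(\VV_{\vec\lambda}(V))=\rk\VV_{\vec\lambda}(V)\Big(\frac c2\lambda_H+\sum_j\Delta_{\lambda_j}\psi_j\Big)-\sum_\nu\Delta_\nu\rk\VV^{g-1}_{\vec\lambda,\nu,\nu^*}(V)\,\delta_{\irr}\\
-\sum_{h,A}\sum_\nu\Delta_\nu\rk\VV^h_{\vec\lambda_A,\nu^*}(V)\rk\VV^{g-h}_{\nu,\vec\lambda_{A^c}}(V)\,\delta_{h,A}.
\end{multline}

\subsection{Sewing}\label{sewing}
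Let $R$ be the complete local ring of the versal deformation of a stable curve. Choose coordinates at the marked points and at the branches of the nodes. Plumbing then gives $R=R_0[[t_e]]$, with one parameter $t_e$ for each node $e$. Let $\mathbf 1_{\nu,m}\in\nu\otimes\nu^*$ be the canonical element of the degree $m$ part of $\nu$. The map
$$u\longmapsto\sum_{(\nu_e)}u\otimes\bigotimes_e\sum_{m\geq0}\mathbf 1_{\nu_e,m}\,t_e^m$$
induces an isomorphism from $\VV_{\vec\lambda}(V)\otimes R$ to the direct sum, over all $(\nu_e)$, of the coinvariants of the normalization, extended from $R_0$ to $R$. The series converge for small $t_e$. See \cite[Section 6.2]{TUY}, \cite[Theorems 7.0.1 and 8.5.1]{DGT2} and, for several nodes and for convergence, \cite{Gui}.

Regrouping the factors gives the same statement for any subset of the nodes. Setting their parameters to zero gives the factorization isomorphism, which does not depend on the coordinates.

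\subsection{The modular functor}\label{modular}
The bundles form a modular functor (\cite{DW}; see \cite{BK} for the affine case). We need the following consequences for a smooth pointed curve $C$ with tangent vectors at the marked points.
\begin{enumerate}
\item Let $\gamma$ be an oriented simple closed curve avoiding the marked points. Parallel transport and sewing decompose the fiber at $C$ into summands indexed by a simple module $\nu$, the \emph{label} of $\gamma$. The summand is the space attached to the cut surface, with $\nu$ and $\nu^*$ on the two new boundary circles.
\item The decomposition depends only on the isotopy class of $\gamma$. It is compatible with cutting along curves disjoint from $\gamma$ and with removing points labelled $0$.
\item The mapping class group acts projectively on the direct sum of the fibers over all $\vec\lambda$. Up to one overall scalar, the Dehn twist $\tau_\gamma$ acts by $\exp(2\pi i\Delta_\nu)$ on the summand with label $\nu$.
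\end{enumerate}

\section{Branching rules for the commutants}
In this section we determine the shape of the branching rule for $U_1\otimes U_2\subset U$.

\begin{lemma}
The algebras $U_1$ and $U_2$ are each other's commutants in $U$, and they satisfy the assumptions of Section \ref{facts}.
\end{lemma}
\begin{proof}
Since the embedding is conformal, $U_i$ has the same conformal vector as $\HH_0(\frg_i)$. The commutant of a subalgebra is the kernel of its operator $L_{-1}$, which gives the first claim. The algebra $U_i$ is unitary and of CFT type, hence simple. It has positive categorical dimension over $\HH_0(\frg_i)$. A simple CFT type conformal extension of nonzero dimension of a strongly rational algebra is strongly rational \cite[Theorem 1.2]{Mc}. Finally, a simple $U_i$-module is a sum of integrable modules, so its weights are non-negative. A vector of weight zero is killed by $L_{-1}$ and generates a copy of $U_i$.
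\end{proof}

Fusion and duals on $Y$ are taken componentwise. For $y=(\mu,\Lambda)$ and $y'=(\mu',\Lambda')$ put
$$\Delta_y=\Delta_\Lambda-\Delta_\mu,\qquad S_{yy'}=\overline{S_{\mu\mu'}}\,S_{\Lambda\Lambda'}.$$
With this notation \eqref{verlinde}, \eqref{charge} and Sections \ref{sewing} and \ref{modular} apply to the bundles $\EE_{\vec y}$.

\subsection{The fusion category of the embedding}\label{category}
We use the following results of \cite{KO,HKL,CKM1,CKM2}. The category of $U_1\otimes U_2$-modules is the Deligne product of the two module categories, and $U$ is a commutative algebra in it. The modules over this algebra form a fusion category $\mathcal F$, whose product we write by juxtaposition. Induction $F$ to $\mathcal F$ is a tensor functor, left adjoint to restriction, and induced objects commute with all objects up to isomorphism. The ordinary $U$-modules form a fusion subcategory of $\mathcal F$. The universal intertwining operator of two $U$-modules is their universal operator over $U_1\otimes U_2$, followed by the quotient map to their product in $\mathcal F$.

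Put $F_1(\lambda)=F(\lambda\otimes U_2)$ and $F_2(\mu)=F(U_1\otimes\mu)$. Since $U_1$ is the commutant of $U_2$,
$$\Hom(F_1\lambda,F_1\lambda')=\Hom\big((\lambda\boxtimes\lambda'^*)\otimes U_2,U\big)=\Hom(\lambda,\lambda').$$
So $F_1$ is fully faithful, and likewise $F_2$. For $y=(\mu,\Lambda)$ put $X(y)=\Lambda\,F_2(\mu)^*$. By adjunction, the multiplicity of $\lambda\otimes\mu$ in $\Lambda$ is
$$m_{\lambda,y}=\dim\Hom(F_1\lambda,X(y)).$$

\begin{proposition}\label{branching}
After interchanging $\frg_1$ and $\frg_2$ if necessary, the following hold.
\begin{enumerate}
\item The set $\Gamma$ is a cyclic group of simple currents, and it projects injectively to $P_1(\frg)$. The stabilizer $\Gamma_y$ of any $y\in Y$ has order at most two, and it is trivial if $\frg$ is simply laced.
\item We have $m_{\lambda,y}\leq1$. For each $\lambda$, the set $\{y\mid y\succ\lambda\}$ is one $\Gamma$-orbit.
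\item A pair $y$ lies in $Y^0$ if and only if $Q_J(y)=1$ for all $J\in\Gamma$.
\item For $\lambda\in P(U_1)$ and $a\in Y$,
\begin{equation}\label{intertwine}
\sum_{y\succ\lambda}S_{ya}=\sum_{\nu\prec a}S_{\lambda\nu}.
\end{equation}
\end{enumerate}
\end{proposition}
\begin{proof}
Let $K_i\subset P_1(\frg)$ be the set of modules in the essential image of $F_i$. Since $F_i$ is fully faithful, $K_i$ is closed under duals and under summands of products. Suppose $\Lambda\simeq F_1\lambda$ and $\Lambda'\simeq F_2\mu$. Then $\Lambda\Lambda'\simeq F(\lambda\otimes\mu)$, so every simple summand $\Lambda''$ of it contains $\lambda\otimes\mu$. Hence
\begin{equation}\label{centralize}
\Delta_{\Lambda''}\equiv\Delta_\lambda+\Delta_\mu\equiv\Delta_\Lambda+\Delta_{\Lambda'}\pmod\ZZ.
\end{equation}
But at level one, a product of two non-invertible simple modules always has two summands whose conformal weights are not congruent.
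\begin{itemize}
\item In types $B_N$, $G_2$, $F_4$ there is one non-invertible module. Its square is the sum of the vacuum and a module of weight $\frac12$, $\frac25$, $\frac35$ respectively.
\item In type $C_N$ the fusion rules are those of $\mathfrak{sl}(2)$ at level $N$, and $\Delta_{\omega_c}=\frac{c(2N+2-c)}{4(N+2)}$. For $0<a,b<N$ the product of $\omega_a$ and $\omega_b$ contains $\omega_c$ and $\omega_{c+2}$, where $c=|a-b|$. Their weights differ by $\frac{N-c}{N+2}\notin\ZZ$.
\item In the simply laced types all simple modules are invertible.
\end{itemize}
So one of $K_1,K_2$ consists of simple currents. The group of all simple currents is cyclic except in type $D_{2N}$, where it is $(\ZZ/2)^2$. There $K_1$ and $K_2$ cannot both be the whole group, since \eqref{centralize} fails for the vector module and a half-spin module. We order the factors so that $K_2$ is a cyclic group of simple currents.

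Now $(\mu,\Lambda)\in\Gamma$ if and only if the simple objects $F_2\mu$ and $\Lambda$ are isomorphic. So $\Gamma$ is a group of simple currents which projects isomorphically to $K_2$. If $\frg$ is simply laced, $K_2$ acts freely on $P_1(\frg)$. Otherwise $|K_2|\leq2$. This proves (1).

The assignment $y\mapsto X(y)$ respects products and duals in the Grothendieck rings. The multiplicity of the unit in $X(y)$ is $1$ for $y\in\Gamma$ and $0$ otherwise. Therefore
$$\dim\Hom(X(y),X(y'))=\#\{J\in\Gamma\mid Jy=y'\}.$$
In particular $m_{\lambda,y}^2\leq|\Gamma_y|\leq2$, and two pairs above the same $\lambda$ lie in one orbit. Conversely $X(Jy)\simeq X(y)$ for $J\in\Gamma$, because $X(J)$ is the unit.

Restrict the one-point functions of $U$ to $U_1\otimes U_2$ and apply $\tau\mapsto-1/\tau$. Linear independence gives
$$\sum_{\Lambda'}S_{\Lambda\Lambda'}\,m_{\lambda,(\mu',\Lambda')}=\sum_{\nu,\mu}m_{\nu,(\mu,\Lambda)}\,S_{\nu\lambda}S_{\mu\mu'}.$$
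As the matrix $(S_{\mu\mu'})$ is symmetric and unitary, this is (4). Taking $a=0$ in (4) gives $\sum_{y\succ\lambda}S_{y0}=S_{\lambda0}>0$. So some $y$ lies above $\lambda$, which completes (2). Taking $\lambda=0$ gives
$$S_{0a}\sum_{J\in\Gamma}Q_J(a)=\sum_{\nu\prec a}S_{0\nu}.$$
Since $J\mapsto Q_J(a)$ is a character and all $S_{0\nu}$ are positive, this proves (3).
\end{proof}

Substituting $a\mapsto Ja$ in the formula \eqref{verlinde} for $\EE$ shows that
\begin{equation}\label{conserve}
\EE_{\vec y}\neq0\quad\Longrightarrow\quad\prod_jQ_J(y_j)=1\ \text{ for all }J\in\Gamma.
\end{equation}
So if $\EE_{\vec y}\ne0$ and all entries but one lie in $Y^0$, then the remaining entry does too.

\section{Rank-level duality on smooth curves}

\subsection{The duality map and sewing}
Let $\lambda_j\prec y_j=(\mu_j,\Lambda_j)$. The inclusion $\lambda_j\otimes\mu_j\subset\Lambda_j$ is unique up to a scalar. It commutes with $U_1$, $U_2$ and the Virasoro algebra, and it raises degrees by $n_{\lambda_j,y_j}$. As in \cite[Proposition 7.2]{M}, passing to coinvariants gives a map
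$$\VV_{\vec\lambda}\otimes\bigotimes_j\LL_j^{-n_{\lambda_j,y_j}}\longrightarrow\EE_{\vec y}$$
on $\mgn$. For $\vec y\in(Y^0)^{n-1}$, these maps are the components of the \emph{rank-level duality map}
$$\alpha:\VV_{\vec y,\lambda}\longrightarrow\EE_{\vec y,\lambda}.$$
The connections are defined by the Virasoro action, so $\alpha$ is flat (cf. \cite{Bel2}). In particular it has constant rank on $\mathcal M_{g,n}$.

Decomposing the canonical element of $\Lambda$ along the branching rule gives
$$\sum_m\mathbf 1_{\Lambda,m}t^m=\sum_{\nu\prec z=(\mu,\Lambda)}t^{n_{\nu,z}}\Big(\sum_m\mathbf 1_{\nu,m}t^m\Big)\otimes\Big(\sum_m\mathbf 1_{\mu,m}t^m\Big).$$
Hence, under sewing at a node with parameter $t$,
\begin{equation}\label{BP}
\alpha=\sum_{\nu\prec z}t^{n_{\nu,z}}\,\widetilde\alpha_{\nu,z}.
\end{equation}
Here $\widetilde\alpha_{\nu,z}$ is the duality map of the partial normalization, with $\nu\prec z$ and $\nu^*\prec z^*$ at the two new points. This is the formula of \cite{BP}. Rescaling the inclusions multiplies its terms by nonzero constants, which play no role below.

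We now factor \eqref{BP}, using the coordinates to trivialize the cotangent lines. At a non-separating node, $\alpha$ is the composite
\begin{equation}\label{nonsep}
\bigoplus_\nu\VV_{\nu,\nu^*,\vec y,\lambda}\xrightarrow{\ (t^{n_{\nu,z}})\ }\bigoplus_{\nu\prec z}\VV_{\nu,\nu^*,\vec y,\lambda}\ \subset\ \bigoplus_{z\in Y^0}\VV_{z,z^*,\vec y,\lambda}\xrightarrow{\ \oplus\alpha\ }\bigoplus_{z\in Y}\EE_{z,z^*,\vec y,\lambda}.
\end{equation}
At a separating node of type $(h,A)$, it is the composite
\begin{equation}\label{sep}
\begin{aligned}
\bigoplus_\nu\VV_{\vec y_A,\nu^*}\otimes\VV_{\nu,\vec y_{A'},\lambda}
&\xrightarrow{\ \alpha\otimes1\ }\bigoplus_{\nu\prec z}\EE_{\vec y_A,z^*}\otimes\VV_{\nu,\vec y_{A'},\lambda}\\
&\xrightarrow{\ t^{n_{\nu,z}}\ }\bigoplus_{z\in Y^0}\EE_{\vec y_A,z^*}\otimes\VV_{z,\vec y_{A'},\lambda}\\
&\xrightarrow{\ 1\otimes\alpha\ }\bigoplus_{z\in Y}\EE_{\vec y_A,z^*}\otimes\EE_{z,\vec y_{A'},\lambda}.
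\end{aligned}
\end{equation}
The middle arrow of \eqref{sep} has the same source and target, and it is diagonal. Each map named $\alpha$ in \eqref{nonsep} and \eqref{sep} is independent of $t$. Each again has exactly one subscript in $P(U_1)$, and lives on a moduli space of smaller dimension.

\begin{lemma}\label{injective}
The map $\alpha$ is injective on every fiber over $\mathcal M_{g,n}$.
\end{lemma}
\begin{proof}
First let $(g,n)=(0,3)$. For $j=1,2$ put $M_j=\bigoplus_{\nu\prec y_j}\nu$. The inclusion $M_j\otimes\mu_j\subset\Lambda_j$ is adjoint to a map $\epsilon_j:F_1(M_j)\to X(y_j)$. It is a monomorphism, since it is nonzero on each of the pairwise distinct simple summands $F_1\nu$.

Restricting the universal intertwining operator of $\Lambda_1,\Lambda_2$ gives a map
$$(M_1\boxtimes M_2)\otimes(\mu_1\boxtimes\mu_2)\to\Lambda_1\Lambda_2.$$
By Section \ref{category}, its adjoint is the composite
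$$F_1(M_1)F_1(M_2)\xrightarrow{\epsilon_1}\Lambda_1F_2(\mu_1)^*F_1(M_2)\simeq\Lambda_1F_1(M_2)F_2(\mu_1)^*\xrightarrow{\epsilon_2}\Lambda_1\Lambda_2F_2(\mu_2)^*F_2(\mu_1)^*.$$
This is a monomorphism, because the product of $\mathcal F$ is exact. Apply $\Hom(F_1(\lambda^*),-)$. The source becomes $\VV_{y_1,y_2,\lambda}$. Decomposing $\Lambda_1\Lambda_2$ and $\mu_1\boxtimes\mu_2$ into simple modules, the target becomes
$$\bigoplus_y\EE_{y_1,y_2,y}\otimes\Hom(F_1(\lambda^*),X(y^*))=\EE_{y_1,y_2,\lambda}.$$
The resulting injection is given by restriction of intertwining operators, so it is $\alpha$.

In general we use induction on $\dim\mgn$, and choose a curve with exactly one node. By induction, every arrow in \eqref{nonsep} or \eqref{sep} is injective after inverting $t$. So $\alpha$ is generically injective, and it has constant rank on $\mathcal M_{g,n}$.
\end{proof}

\subsection{The action of $H_1(C,\Gamma)$}\label{loops}
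Let $J$ generate $\Gamma$, and let $k=|\Gamma|$. Note that $J\in Y^0$ and $\Delta_J=-n_{0,J}\in\ZZ$. For an oriented simple closed curve $\gamma$ on a smooth pointed curve $C$, let $Q(\gamma)$ be the operator on $\EE_{\vec y}|_C$ which acts by $Q_J(z)$ on the summand with label $z$.

\begin{lemma}\label{action}
The operators $Q(\gamma)$ fix the image of $\alpha$ pointwise. For $\vec y\in(Y^0)^n$, there is a unique representation of $H_1(C,\Gamma)$ on $\EE_{\vec y}|_C$ in which $[\gamma]\otimes J$ acts by $Q(\gamma)$.
\end{lemma}
\begin{proof}
By flatness and \eqref{BP}, only labels in $Y^0$ occur in the image of $\alpha$. This gives the first claim.

Put $\mathcal E=\bigoplus_{\vec y\in(Y^0)^n}\EE_{\vec y}|_C$. By Lemma \ref{injective} with vacuum labels, the $Q(\gamma)$ have a common nonzero fixed vector in $\mathcal E$. So the group they generate injects into $\operatorname{PGL}(\mathcal E)$. As $Q(\gamma)^k=1$, it suffices to find a homomorphism $H_1(C,\ZZ)\to\operatorname{PGL}(\mathcal E)$ which sends $[\gamma]$ to $Q(\gamma)$.

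Add two points $p,q$ in a small disc, with labels $J$ and $J^{-1}$. The boundary of the disc can only carry the label $0$. So the new space is identified with $\mathcal E$, compatibly with the operators $Q(\gamma)$ for curves outside the disc. By \eqref{conserve}, $Q(\gamma)=1$ for every separating curve on the new surface.

Let $\pi$ be the fundamental group, based at $p$, of $C$ minus the other marked points. Pushing $p$ defines a homomorphism $\pi\to\operatorname{PGL}(\mathcal E)$, since rotating the tangent vector at $p$ acts by a scalar. Let $\gamma$ be a simple loop at $p$, with parallel copies $\gamma_+$ and $\gamma_-$ on its two sides. Pushing along $\gamma$ is the mapping class $\tau_{\gamma_+}\tau_{\gamma_-}^{-1}$ \cite[Section 4.2]{FM}. The labels of $\gamma_+$ and $\gamma_-$ differ by $J$. By \eqref{charge}, this mapping class acts as $Q(\gamma_+)=Q(\gamma_-)$, once the orientation conventions are suitably fixed. In particular separating simple loops act trivially.

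Choose standard generators of $\pi$: loops around the punctures, and $2g$ simple loops meeting only at $p$. The former act trivially. If two of the latter cross at $p$, their commutator is conjugate to a separating simple loop, so their images commute. If they do not cross, they have disjoint parallel copies, and again their images commute. Thus the homomorphism factors through $H_1(C,\ZZ)$. Finally, every simple closed curve outside the disc is isotopic to a parallel copy of a simple loop at $p$.
\end{proof}

\begin{lemma}
For $\vec y\in(Y^0)^n$, the space of invariants in $\EE_{\vec y}|_C$ has dimension
\begin{equation}\label{rankW}
\sum_{a\in Y}|\Gamma a|^{-2g}\,S_{0a}^{2-2g-n}\prod_{j=1}^nS_{y_ja}.
\end{equation}
\end{lemma}
\begin{proof}
For $g=0$ this is \eqref{verlinde}. Let $g>0$. Since $\Gamma$ is cyclic, an element $\eta\in H_1(C,\Gamma)$ of order $m$ can be written as $[\gamma]\otimes J'$, with $\gamma$ a non-separating simple closed curve and $J'\in\Gamma$ of order $m$. Its trace is
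$$\sum_zQ_{J'}(z)\rk\EE^{g-1}_{\vec y,z,z^*}=\sum_aS_{0a}^{2-2g-n}\prod_jS_{y_ja}\cdot\sum_zQ_{J'}(z)S_{za}\overline{S_{za}}.$$
By \eqref{charge} and unitarity, the last sum is $1$ if $J'a=a$ and $0$ otherwise. The condition $J'a=a$ means that $m$ divides $|\Gamma_a|$. For fixed $a$, it holds for $|\Gamma_a|^{2g}$ of the $|\Gamma|^{2g}$ elements $\eta$. Averaging over $\eta$ gives \eqref{rankW}.
\end{proof}

\begin{proposition}\label{smooth}
The map $\alpha$ takes values in $\WW_{\vec y,\lambda}$, and $\alpha:\VV_{\vec y,\lambda}\to\WW_{\vec y,\lambda}$ is an isomorphism over $\mathcal M_{g,n}$. The sheaf $\WW_{\vec y,\lambda}$ is the saturation of the image of $\alpha$ in $\EE_{\vec y,\lambda}$.
\end{proposition}
\begin{proof}
By Lemmas \ref{injective} and \ref{action}, $\alpha$ embeds $\VV_{\vec y,\lambda}|_C$ in the invariants of $\EE_{\vec y,\lambda}|_C$. It remains to compare dimensions. For each $\nu$ choose $a_\nu\succ\nu$, and put $o_\nu=|\Gamma a_\nu|$. For $y\in Y^0$, the function $a\mapsto S_{ya}$ is constant on $\Gamma$-orbits. So \eqref{intertwine} gives
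$$\sum_{\lambda'\prec y}S_{\lambda'\nu}=o_\nu S_{ya_\nu},\qquad\text{and in particular}\qquad S_{0\nu}=o_\nu S_{0a_\nu}.$$
Using \eqref{verlinde} and Proposition \ref{branching}(2), we find
\begin{align*}
\rk\VV_{\vec y,\lambda}&=\sum_\nu S_{\lambda\nu}\,o_\nu^{1-2g}\,S_{0a_\nu}^{2-2g-n}\prod_{j<n}S_{y_ja_\nu}\\
&=\sum_{a\in Y}\Big(\sum_{\nu\prec a}S_{\lambda\nu}\Big)|\Gamma a|^{-2g}S_{0a}^{2-2g-n}\prod_{j<n}S_{y_ja}.
\end{align*}
By \eqref{intertwine}, this is the sum of \eqref{rankW} over all $y_n\succ\lambda$.
\end{proof}

In particular the invariants form an algebraic subbundle over $\mathcal M_{g,n}$, and \eqref{rankW} is the rank of $\WW_{\vec y}$. Being saturated in a vector bundle, $\WW_{\vec y}$ is reflexive.

\section{Behavior on the boundary and proof of Theorem \ref{main}}\label{boundary}
Fix a stable curve with dual graph $H$, and let $R$ and $t_e$ be as in Section \ref{sewing}. Put $V=\VV_{\vec y,\lambda}\otimes R$ and $W=\WW_{\vec y,\lambda}\otimes R$. By Proposition \ref{smooth}, the map $\alpha$ gives inclusions
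$$V\subset W\subset V[t_e^{-1}:e\in E(H)].$$

\subsection{One node}
Fix an edge $e$. The localization $R_e$ of $R$ at the prime $(t_e)$ is a discrete valuation ring. Through the plumbing coordinates it contains its residue field $\kappa$. Over $\kappa$ the normalization at $e$ is smooth. Sewing at $e$ gives $V\otimes R_e=\overline V\otimes_\kappa R_e$, where $\overline V$ is the source of \eqref{nonsep} or \eqref{sep} over $\kappa$. We define the \emph{$e$-grading} $\overline V=\bigoplus_m\overline V_m$ as follows.
\begin{itemize}
\item If $e$ is non-separating, the summand $\VV_{\nu,\nu^*,\vec y,\lambda}$ has degree $n_\nu$.
\item If $e$ is separating of type $(h,A)$, Proposition \ref{smooth} for its tail gives
$$\overline V=\bigoplus_{\nu\prec z}\WW_{\vec y_A,z^*}\otimes\VV_{\nu,\vec y_{A'},\lambda}.$$
The summand indexed by $\nu\prec z$ has degree $n_{\nu,z}$.
\end{itemize}

\begin{lemma}\label{onenode}
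We have $W\otimes R_e=\bigoplus_mt_e^{-m}\,\overline V_m\otimes_\kappa R_e$.
\end{lemma}
\begin{proof}
Let $D$ be multiplication by $t_e^m$ on $\overline V_m\otimes R_e$. We claim that $\alpha=\iota\circ D$, where $\iota$ is defined over $R_e$ and is injective modulo $t_e$.

In \eqref{nonsep}, the first arrow on the summand $\nu$ is $t_e^{n_\nu}$ times the column $(t_e^{n_{\nu,z}-n_\nu})_{z\succ\nu}$. One entry of this column equals $1$, and different $\nu$ go to different summands. The rest of \eqref{nonsep} is defined over $\kappa$ and is injective by Lemma \ref{injective}.

In \eqref{sep}, the first arrow is the identification that defines the grading, and the second is $D$. The third is defined over $\kappa$ and is injective by Lemma \ref{injective}.

This proves the claim. The image of $\iota=\alpha\circ D^{-1}$ is therefore the saturation of the image of $\alpha$, which is $W\otimes R_e$.
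\end{proof}

\subsection{Several nodes}
Order the edges of $H$ by declaring $f<e$ if $e$ is separating and $f$ lies in its tail. For $\Sigma\subset E(H)$, let $G_\Sigma$ be obtained by contracting the edges outside $\Sigma$. Then $G_\Sigma$ is a star exactly when $\Sigma$ is an antichain. Antichains correspond bijectively to lower sets $I\subset E(H)$, by taking for $\Sigma$ the maximal elements of $I$. For any $I\subset E(H)$ put
$$V_I=W\cap V[t_e^{-1}:e\in I].$$

\begin{proposition}\label{local}
The sheaf $\WW_{\vec y,\lambda}$ is locally free. Let $I$ be a lower set with set of maximal elements $\Sigma$, and write $R=R_\Sigma[[t_e:e\in\Sigma]]$. Sewing along $\Sigma$ and the maps $\alpha$ of the tails identify the modules $B_d=\BB_{G_\Sigma,d}\otimes_{R_\Sigma}R$ with submodules of $V[t_e^{-1}:e\in I\setminus\Sigma]$. For every $T\subset\Sigma$,
\begin{equation}\label{normalform}
V_{I\setminus T}=\bigoplus_d\Big(\prod_{e\in\Sigma\setminus T}t_e^{-n_e(d)}\Big)B_d.
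\end{equation}
\end{proposition}
\begin{proof}
We use induction on $\dim\mgn$. For a tail, $\WW_{\vec y_A,z^*}\otimes(\LL'_e)^{n_{\nu,z}}$ is a direct summand of $\WW_{\vec y_A,\nu^*}$. The latter is locally free by induction. It agrees with $\VV_{\vec y_A,\nu^*}$ once the parameters of the nodes in the tail are inverted. This gives the identification and shows that each $B_d$ is free.

Both sides of \eqref{normalform} are reflexive, so it suffices to compare them at the primes of height one. At a prime which is not of the form $(t_f)$, both sides equal $V$. At $(t_f)$ there are three cases.

If $f\notin I\setminus T$, both sides again equal $V$.

If $f\in\Sigma\setminus T$, the left side is $W$. The grading of $\bigoplus_dB_d$ by $n_f(d)$ is the $f$-grading, so the right side is $W$ by Lemma \ref{onenode}.

If $f\in I\setminus\Sigma$, then $f$ lies in the tail of a unique $e\in\Sigma$. The left side is obtained from $V$ by Lemma \ref{onenode}. The right side is obtained by applying the same lemma to the tensor factor $\VV_{\vec y_A,\nu^*}$ of that tail. The $f$-grading depends only on the label at $f$ and, if $f$ separates, on the map $\alpha$ of the tail of $f$. These data are the same for the whole curve and for the tail of $e$. So the two sides agree.

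Taking $I=E(H)$ and $T=\emptyset$ shows that $W$ is free.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{smooth} and \ref{local}, $\alpha$ is a map of vector bundles of the same rank, and its determinant vanishes only on the boundary. By Lemma \ref{onenode}, the order of vanishing along $t_e=0$ is $\sum_mm\dim\overline V_m$. By the definition of the $e$-grading, this is $b_{\irr}$ or $b_{h,A}$.
\end{proof}

\section{Proof of Theorem \ref{higher}}
We keep the notation of Section \ref{boundary}. For a lower set $I$ with set of maximal elements $\Sigma$, formula \eqref{normalform} gives
\begin{equation}\label{grI}
\operatorname{gr}_I:=V_I\Big/\sum_{e\in\Sigma}V_{I\setminus\{e\}}=\bigoplus_d\ \bigoplus_{1\leq j_e\leq n_e(d)}\Big(\prod_{e\in\Sigma}t_e^{-j_e}\Big)\BB_{G_\Sigma,d}\otimes R_\Sigma
\end{equation}
as an $R_\Sigma$-module. In particular $\operatorname{gr}_I$ has no $t_f$-torsion for $f\notin I$.

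\begin{lemma}\label{independent}
Let $I'$ run over the lower sets not containing $I$. Then
$$V_I\cap\sum_{I'}V_{I'}=\sum_{e\in\Sigma}V_{I\setminus\{e\}}.$$
\end{lemma}
\begin{proof}
The right side is clearly contained in the left. Each $I'$ omits some $e\in\Sigma$, and then a power of $\prod_{f\notin I}t_f$ carries $V_{I'}$ into $V_{I\setminus\{e\}}$. So the image of the left side in $\operatorname{gr}_I$ is killed by such a power, and hence is zero.
\end{proof}

Put
$$\phi(I)=|\Sigma|+\sum_{v\text{ tail of }G_\Sigma}\dim\Mbar_v.$$
This depends only on the star $G_\Sigma$. It is the size of the lower set generated by $\Sigma$ in any maximal degeneration of $H$. Hence $I'\subsetneq I$ implies $\phi(I')<\phi(I)$. Define
$$W^{(m)}=\sum_{\phi(I)\leq m}V_I.$$
Then $W^{(0)}=V$, and $W^{(m)}=W$ for large $m$. If $I'\neq I$ and $\phi(I')\leq\phi(I)$, then $I'$ does not contain $I$. So Lemma \ref{independent} gives
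$$W^{(m)}/W^{(m-1)}=\bigoplus_{\phi(I)=m}\operatorname{gr}_I.$$

The definition of $V_I$ uses only the branches of the boundary, so it makes sense on an \'etale neighborhood of the curve. Let $H'$ be the dual graph of a nearby curve. Then $E(H')$ is a subset of $E(H)$ with the induced order, and $V_I$ restricts to $V_{I\cap E(H')}$. We have $\phi(I\cap E(H'))\leq\phi(I)$. Every lower set of $E(H')$ arises in this way with equality, from the lower set of $E(H)$ that it generates. So the $W^{(m)}$ glue to a filtration of $\WW_{\vec y,\lambda}$.

We refine it by the order of the pole. Let $V^\circ=V_{I\setminus\Sigma}=\bigoplus_dB_d$, and for $j=(j_e)_{e\in\Sigma}$ with all $j_e\geq1$ write $t^{-j}=\prod_et_e^{-j_e}$. Filter $\operatorname{gr}_I$ by the images of
$$\sum_{\sum_ej_e\leq l}V_I\cap t^{-j}V^\circ,\qquad l\geq0.$$
By \eqref{normalform}, the associated graded module is the direct sum, over all $j$, of the images of $V_I\cap t^{-j}V^\circ$ in
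$$t^{-j}V^\circ\otimes_RR_\Sigma=(V^\circ\otimes_RR_\Sigma)\otimes\bigotimes_eN_e^{j_e}.$$
The image indexed by $j$ is the sum of $\BB_{G_\Sigma,d}\otimes\bigotimes_eN_e^{j_e}$ over those $d$ with $n_e(d)\geq j_e$ for all $e$.

Here the identification of $V^\circ\otimes_RR_\Sigma$ with $\bigoplus_d\BB_{G_\Sigma,d}$ is given by factorization and by the maps $\alpha$ of the tails. It is therefore independent of the coordinates and is defined on all of $\Mbar_{G_\Sigma}$.

For a star $G$, the antichains with $G_\Sigma\simeq G$ index the local branches of the closed stratum of $G$. The normalization of that stratum is $[\Mbar_G/\Aut G]$. The graded pieces above are canonically attached to these branches. So they form the direct image of a vector bundle on $[\Mbar_G/\Aut G]$, whose pullback to $\Mbar_G$ is $\mathbb P_G$. This proves the first claim.

The map $[\Mbar_G/\Aut G]\to\mgn$ is representable, finite and unramified, and its normal bundle pulls back to $\bigoplus_eN_e$. Put $u=c_1(N_e)=-\psi_e-\psi_e'$. In the Grothendieck--Riemann--Roch formula, the edge $e$ contributes
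$$\frac{1-\exp(-u)}{u}\sum_{j=1}^{n_e}\exp(ju)=\frac{\exp(n_eu)-1}{u}=\frac{1-\exp(-n_e(\psi_e+\psi_e'))}{\psi_e+\psi_e'}.$$
This gives the formula for the Chern character and completes the proof.\qed

\section{Relations among Lie algebra divisors}\label{examples}

\subsection{Proof of Corollary \ref{lie}}
Put $y_j=(\mu_j,\Lambda_j)$. Each $\Lambda_j$ is invertible, so $X(y_j)$ is simple and $\lambda_j$ is the only module below $y_j$. By Proposition \ref{branching}, the pairs above $\lambda_n$ have distinct invertible level one components. Only $y_n$ gives a nonzero level one bundle. So the two bundles of Theorem \ref{main} are
$$\VV_{\vec\lambda}(\frg_1,\ell_1)\otimes\bigotimes_{j<n}\LL_j^{-n_{x_j}}\qquad\text{and}\qquad\WW_{y_1,\dots,y_n}\otimes\LL_n^{n_{x_n}}.$$
The same argument applies to a tail. For $\nu\prec z$, the rank of $\WW_{\vec y_A,z^*}$ is that of $\VV_{\vec\lambda_A,\nu^*}$ if the level one component of $z$ is the fusion product $\Lambda_A=\prod_{j\in A}\Lambda_j$. Otherwise it is zero. In genus zero $\WW=\EE$, and Theorem \ref{main} becomes the stated relation.

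Now let $\frg$ be simply laced and let $g$ be arbitrary. Then $D=P_1(\frg)$ is a group, and a nonzero level one bundle has rank $|D|^g$. The group $\Gamma$ acts freely on $Y$, so $k_1=|\Gamma|$. Since the level one $S$-matrix is invertible, the homomorphism $D\to\Hom(\Gamma,\mathbb C^*)$ given by the charges $Q_J$ is onto. By Proposition \ref{branching}(3), each $\mu$ therefore lies in $k_2=|D|/k_1$ triples. Proposition \ref{smooth} and \eqref{rankW} give
$$\rk\VV_{\vec\lambda}(\frg_1,\ell_1)=k_1^{-2g}|D|^g\rk\VV_{\vec\mu}(\frg_2,\ell_2).$$
Hence $Z_g(\vec x)=k_2^g\rk\VV_{\vec\mu}(\frg_2,\ell_2)$.

If $\VV^h_{\vec\lambda_A,\lambda^*}(\frg_1,\ell_1)\neq0$, then $\lambda$ lies in exactly one triple with last entry $\Lambda_A$, by Lemma \ref{injective} and Proposition \ref{branching}. If $\VV^h_{\vec\mu_A,\mu^*}(\frg_2,\ell_2)\neq0$, the same holds for $\mu$, by \eqref{conserve}. So by \eqref{c1}, the coefficients of $-\delta_{h,A}$ and $-\delta_{\irr}$ on the left side of the relation are
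$$\sum_{x\in\mathcal B}(\Delta_\lambda+\Delta_\mu)Z_h(\vec x_A,x^*)Z_{g-h}(x,\vec x_{A^c})\quad\text{and}\quad\sum_{x\in\mathcal B}(\Delta_\lambda+\Delta_\mu)Z_{g-1}(\vec x,x,x^*).$$
Without the factor $\Delta_\lambda+\Delta_\mu$, each sum equals $Z_g(\vec x)$ by factorization. In $c_1(\VV_{\vec\Lambda}(\frg,1))/|D|^g$, the corresponding coefficients are $\Delta_{\Lambda_A}$ and $\overline\Delta$. The Hodge terms agree because the central charges add. The relation now follows from $\Delta_\lambda+\Delta_\mu=\Delta_\Lambda+n_x$.\qed

\subsection{Strange duality in types A and C}
The rank of $\VV_{\vec\lambda,\lambda,\lambda^*}$ does not change when $\lambda$ is multiplied by a simple current. So in computing $\beta_{\irr}$ we may average $\Delta_\lambda$ and $\Delta_\mu$ over the orbits of the simple currents.

\begin{proposition}
In the setting of Corollary \ref{lie}, let $g\geq1$.
\begin{enumerate}
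\item For $\mathfrak{sl}(r)\oplus\mathfrak{sl}(s)\to\mathfrak{sl}(rs)$ with $r,s\geq2$, we have $(k_1,k_2)=(s,r)$ and
$$\beta_{\irr}\geq\frac{(r^2-1)(s^2-1)-rs+1}{24rs}\,Z_g(\vec x)\geq0.$$
\item For $\mathfrak{sp}(2r)\oplus\mathfrak{sp}(2s)\to\mathfrak{so}(4rs)$ with $rs\geq2$, we have $k_1=k_2=2$ and
$$\beta_{\irr}=\frac{rs-1}{8}\,Z_g(\vec x).$$
\end{enumerate}
\end{proposition}
\begin{proof}
The values of $k_1,k_2$ are read off from the branching rules in \cite{ABI,Ha}.

(1) For $\mathfrak{sl}(r)$ at level $s$ we have $\Delta_\lambda=\frac{|\lambda+\rho|^2-|\rho|^2}{2(r+s)}$ and $|\rho|^2=\frac{r(r^2-1)}{12}$. The simple currents act on $\lambda+\rho$ by affine maps which cyclically permute the vertices of the alcove dilated by $r+s$. So the mean of $\lambda+\rho$ over an orbit is the barycenter $\frac{r+s}r\rho$. By convexity, the mean of $\Delta_\lambda$ is at least $\frac{s(2r+s)(r^2-1)}{24r(r+s)}$. Adding the same bound with $r$ and $s$ exchanged gives
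$$\frac{3r^2s^2-r^2-rs-s^2}{24rs}.$$
It remains to subtract $\overline\Delta=\frac{r^2s^2-1}{12rs}$.

(2) The weights $\lambda$ are the Young diagrams in an $r\times s$ box, and the simple current sends $\lambda$ to its complement $\lambda^c$. By \cite{Ha}, the two triples containing $\lambda$ have $\mu=\lambda^T$ and $\mu=(\lambda^c)^T$. The sum $\Delta_\lambda+\Delta_\mu$ is $|\lambda|/2$ for the first and $rs/4$ for the second. Its mean over the triples containing $\lambda$ or $\lambda^c$ is therefore $rs/4$. Finally $\overline\Delta=\frac{rs+1}8$.
\end{proof}

\subsection{Two orthogonal examples}

\begin{example}
Here the level one bundle has rank two and the branching rule is not a bijection. Take $\mathfrak{so}(2r)\oplus\mathfrak{so}(2s+1)\to\mathfrak{so}(2r+2s+1)$ with $r\geq3$ and $s\geq2$, and work on $\Mbar_{0,4}$. Let $y$ be the pair of spin weights, and let $\lambda$ be a half-spin weight. Both half-spin weights lie below $y$.

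The bundle $\VV_{y,y,y,\lambda}$ is a sum of four line bundles, of total degree $2r-3$ by \eqref{c1}. The level one bundle of $\mathfrak{so}(2m+1)$ with four spin weights has rank $2$ and degree $m-1$. So $\WW_{y,y,y,\lambda}$ has rank $4$ and degree $2r$.

At each of the three boundary points, the only contribution to $b_{0,A}$ comes from $\omega_1\prec(\omega_1,0)$, and it equals $1$. Theorem \ref{main} reads $\deg\VV_{y,y,y,\lambda}=\deg\WW_{y,y,y,\lambda}-3$, in agreement with these degrees.
\end{example}

\begin{example}\label{negative}
Take the full embedding $\mathfrak{so}(p)\oplus\mathfrak{so}(q)\to\mathfrak{so}(p+q)$ with $p,q\geq5$ odd, and vacuum weights on $\Mbar_{1,1}$. The level one conformal weights of $\mathfrak{so}(p)$ are $0,\frac12,\frac p{16}$. Those of $\mathfrak{so}(p+q)$ are $0,\frac12,\frac{p+q}{16},\frac{p+q}{16}$. Hence
$$\frac{\beta_{\irr}}{Z_1(0)}=\Big(\frac16+\frac p{48}\Big)+\Big(\frac16+\frac q{48}\Big)-\Big(\frac18+\frac{p+q}{32}\Big)=\frac{20-p-q}{96}.$$
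This is negative for $p+q>20$. Since $\delta_{\irr}$ has positive degree, the boundary term of Corollary \ref{lie} is then not an effective class. This proves the claim made in Remark \ref{sharp}.
\end{example}

\end{document}
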